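\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\Ma}{\mathsf M}
\newcommand{\ff}{\mathbf f}
\newcommand{\jj}{\mathbf j}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Existence of three-dimensional impinging jets\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct steady irrotational jets that leave a semi-infinitely long nozzle, strike a flat wall and spread to infinity, with no symmetry and no closeness to a symmetric flow. The nozzle is a pipe with an analytic rim, placed at a small distance from the wall. The jet exists and is locally unique when the solution of a plane limit problem decelerates towards the rim. The non-strict form of this condition is necessary for the existence of jets that have a regular limit as the gap closes. In particular, a thin-walled pipe whose cross-section is any analytic curve of positive curvature emits a jet, while a point of negative curvature rules out such regular families. The free surface detaches tangentially along the whole rim, and we determine its behavior in the far field. The jets persist for a polytropic gas at small Mach number. In three dimensions the free boundary conditions are not elliptic. The proof uses functions analytic along the rim and a solution of the linearized detachment problem with bounds independent of the gap.
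\end{abstract}

\section{Introduction}

A jet that strikes a wall and spreads over it as a thin sheet is one of the basic flows of free streamline theory. It is seen under a tap, in a plate valve and below a hovering nozzle. The classical theory of jets is described by Birkhoff and Zarantonello \cite{BZ}, and early work on three-dimensional jets and cavities by Garabedian \cite{Ga}.

Alt, Caffarelli and Friedman obtained plane, axially symmetric and subsonic jets by a variational method \cite{ACF1,ACF2,ACF3}. In Chapter 16 of \cite{Fr}, Friedman asked for extensions of the plane incompressible impinging jet to compressible and to axially symmetric flows. Plane impinging jets with vorticity and with gravity were constructed in \cite{CDW,CDX}, and the axially symmetric incompressible one in \cite{CD}. Cheng, Du and Zhang \cite{CDZ} then proved existence and uniqueness of the axially symmetric subsonic impinging jet below a critical mass flux. Their paper is our starting point. Recent progress on jets and cavities includes axially symmetric subsonic jets with vorticity \cite{Li}, uniqueness of plane asymmetric jets \cite{CG}, and Levinson's law for axially symmetric cavities \cite{LLWX}.

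In all these existence theorems the flow is plane or axially symmetric. It then has a stream function, and the free surface is a level set of that function. For a nozzle of, say, elliptic cross-section there is no such reduction. One is left with a Bernoulli problem of Neumann type for the velocity potential, for which, as noted in \cite{LLWX}, even the basic regularity theory is missing. We know of no published existence theorem for an impinging jet from a prescribed nozzle without plane or axial symmetry. Here we prove one for nozzles close to the wall, whose cross-sections may be arbitrarily far from a circle.

\subsection{Formulation of the physical problem}

Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$, and the wall is $\{z=0\}$. Let $D\subset\R^2$ be bounded by a real-analytic Jordan curve with outer normal $\nu$. Let $\omega$ be bounded by a smooth Jordan curve, with $\bar\omega\subset D$, and put $G=D\setminus\bar\omega$. The nozzle is a vertical pipe with bore $\omega$ and flat end face $G\times\{\e\}$. The fluid comes down the bore, passes under the end face, and separates at the \emph{rim} $\p D\times\{\e\}$. The inner edge of the end face may be sharp or rounded. Thus the fixed part of the flow region is any Lipschitz domain $P_\e$ with
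\[
P_\e^0\subset P_\e\subset P^0_\e\cup\{\dist(x,\omega)<\e,\ 0<z<2\e\},\qquad
P_\e^0=(\omega\times(0,\infty))\cup(D\times(0,\e)).
\]
The nozzle wall is $N=\p P_\e\cap\{x\in D,\ z>0\}$. The free surface and the flow region are
\[
\Gamma=\{x\notin D,\ z=h(x)\},\qquad \Omega=P_\e\cup\{x\notin D,\ 0<z<h(x)\}.
\]

The flow is steady and irrotational, with velocity $\nabla\phi$. The pressure on $\Gamma$ is atmospheric, so speed and density are constant there, and we normalize both to $1$. For a polytropic gas with exponent $\gamma>1$, the Euler system reduces to
\begin{equation}\label{euler}
\Div(\rho\nabla\phi)=0,\qquad \rho=\Big(1+\frac{\gamma-1}2\Ma^2(1-|\nabla\phi|^2)\Big)^{\frac1{\gamma-1}},
\end{equation}
where $\Ma$ is the Mach number on $\Gamma$. The flow is subsonic where $\Ma^2|\nabla\phi|^2<\rho^{\gamma-1}$. The case $\Ma=0$ is the incompressible one.

\begin{defin}[\bf A solution to the free boundary problem (FBP)]
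A pair $(\phi,h)$ solves the FBP if the following hold.\\
(1) $h\in C^1(\R^2\setminus D)$ is positive, and $h=\e$, $\nabla h=0$ on $\p D$ (continuous and smooth fit).\\
(2) $\phi$ is $H^1$ on bounded parts of $\Omega$ and $C^1$ up to the boundary where $\dist(x,\omega)>\e$, and $\int_\Omega\rho\nabla\phi\cdot\nabla\eta=0$ for all $\eta\in C_c^\infty(\R^3)$. This is \eqref{euler} with the slip condition on $\p\Omega$.\\
(3) $|\nabla\phi|=1$ on $\Gamma$, and $\nabla\phi\cdot\nu>0$ on the rim.\\
(4) $\nabla\phi\to(0,0,-v_{in})$ uniformly in the bore as $z\to\infty$, for some $v_{in}>0$.
\end{defin}

\subsection{Main results}

As $\e\to0$ the bore acts as a reservoir, and the flow in the gap is governed by the plane problem
\begin{equation}\label{limit}
\Delta\phi_0=0\ \text{ in }G,\qquad \phi_0=0\ \text{ on }\p\omega,\qquad |\nabla\phi_0|=1,\ \ \p_\nu\phi_0>0\ \text{ on }\p D,
\end{equation}
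for $\phi_0\in C^1(\bar G)$. There is at most one solution, and it is analytic up to $\p D$ (Section \ref{rays}). Our hypothesis is that the speed decreases towards the rim:
\begin{equation}\label{H}
\p_\nu|\nabla\phi_0|<0\quad\text{on }\p D.
\end{equation}
Put $e=(\cos t,\sin t)$ and $e^\perp=(-\sin t,\cos t)$. Under \eqref{H}, the curve $\p D$ has a parametrization $X(t)$ with $\nabla\phi_0(X(t))=e$, and $A(t)=X'\cdot e^\perp$ is positive. Every $x\notin D$ can be written in exactly one way as $X(t)+se$ with $s\ge0$.

\begin{thm}\label{T1}
Suppose that \eqref{limit} has a solution satisfying \eqref{H}. There are $\e_0,C>0$, depending only on $D$ and $\omega$, such that for $0<\e<\e_0$ the FBP with $\Ma=0$ has a solution with the following properties.\\
(1) The surface $N\cup\Gamma$ is $C^{1,1/8}$ across the rim and along $\Gamma$, and $\nabla\phi$ is $C^{1/8}$ up to $\Gamma$, including the rim.\\
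(2) For $x=X(t)+se\notin D$,
\[
|\nabla\phi-(e,0)|+\Big|\frac{h}{\e}-\frac{A(t)}{A(t)+s}\Big|\le\frac{C\e^{1/4}}{1+s}.
\]
(3) Upstream, $|\omega|v_{in}=\e\int_0^{2\pi}A\,dt+O(\e^{5/4})$. Downstream, as $|x|\to\infty$,
\[
\nabla\phi=\Big(\frac x{|x|},0\Big)+O(|x|^{-1}),\qquad |x|h(x)=\e A_\e(\arg x)+O(|x|^{-1}),
\]
where $A_\e=A+O(\e^{1/4})$ is real-analytic.\\
(4) Up to an additive constant in $\phi$, it is the only solution in a neighborhood whose radius, in the analytic norms of Section 2, is independent of $\e$ (Proposition \ref{unique}).
\end{thm}

We call a sequence of solutions with $\Ma=0$ and $\e\to0$ \emph{regular} if it has the following two properties. First, $\int_{P_\e\cap\{z<1\}}|\nabla\phi|^2\le C\e$. Second, there is a continuous field $V:\R^2\setminus\bar\omega\to\R^2$, with $V\cdot\nu>0$ on $\p D$, such that $\nabla\phi-(V,0)\to0$ uniformly on the part of $\Omega$ over each compact subset of $\R^2\setminus\bar\omega$.

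\begin{thm}\label{T2}
(1) The solutions in Theorem \ref{T1} form regular sequences. Conversely, if a regular sequence exists, then \eqref{limit} has a solution, and $\p_\nu|\nabla\phi_0|\le0$ on $\p D$.\\
(2) Let $\omega=\{x\in D:\dist(x,\p D)>\ell\}$, with wall thickness $0<\ell<\ell_0(D)$. If $\p D$ has positive curvature, then Theorem \ref{T1} applies, and a jet exists for every sufficiently small $\e$. If the curvature is negative at some point, there is no regular sequence.
\end{thm}

\begin{thm}\label{T3}
In the setting of Theorem \ref{T1}, let $0<\e<\e_0$ and $\gamma>1$, and suppose that $N$ is smooth. There is $\Ma_0>0$ such that for $0<\Ma<\Ma_0$ the FBP has a uniformly subsonic solution.
\end{thm}

\begin{xrem}
For a thin-walled pipe with curvature $\kappa>0$ we shall see that $A=1/\kappa+O(\ell)$. The far sheet is therefore thickest in the directions normal to the flattest parts of the rim.
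\end{xrem}

\begin{xrem}
A wide end face allows non-convex rims. Let $f$ be holomorphic near the closed unit disc, with $\operatorname{Re}f'>0$ and $f'(0)>0$, and let $D$ be the image of the disc. Put $\phi_0(f(w))=\operatorname{Re}\int f'(w)w^{-1}dw$. Take for $\omega$ a small sublevel set around $f(0)$, and adjust the constant of integration. Then \eqref{limit} and \eqref{H} hold, with $X(t)=f(e^{it})$ and $A=\operatorname{Re}f'(e^{it})$. The map $f=w+cw^2$ with $\frac14<c<\frac12$ gives a non-convex $D$.
\end{xrem}

\begin{xrem}
In contrast with \cite{CDZ}, we need a small gap, a flat wall and an analytic rim, and our uniqueness statement is local. The bound $\Ma_0$ may depend on $\e$. Theorem \ref{T2} makes no assertion about solutions that do not form regular sequences.
\end{xrem}

There are three main difficulties. The first is a loss of derivatives. On $\Gamma$, the two boundary conditions transport the potential and the thickness along streamlines, with no smoothing across them. A related failure of ellipticity produces small divisors for steady three-dimensional water waves \cite{IP}. We work with functions analytic in $t$ in a strip that narrows downstream, as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni} and its use for shallow water \cite{KN}. The total narrowing is finite, because transverse motion in a spreading sheet decays at an integrable rate. Elliptic estimates are carried over to these spaces by the parameter trick used in \cite{An}.

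The second difficulty is the smooth fit. With symmetry it is achieved by adjusting one number. Here it must hold at every point of a curve, and it couples the sheet back to the nozzle. Following Prandtl's idea of the acceleration potential, we solve first for the derivative of the potential along the rays. This derivative satisfies a mixed problem, which we treat uniformly in $\e$ with a strong barrier in the sense of Ancona \cite{Anc}. Integration along the rays leaves a smoother error, which we remove by an oblique derivative problem.

The third difficulty is that the layer is thin and becomes thinner without bound downstream, so all estimates must be uniform in the local thickness. The leading-order picture has formal predecessors. Gap flows with prescribed speed on the trailing edge occur in the theory of ground effect \cite{Tu}, and sheets with straight streamlines in Taylor's work \cite{Ta}.

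Section 2 introduces coordinates and function spaces, and Section 3 solves the linear problems. The incompressible jet is constructed in Section 4 and the subsonic jet in Section 5. Section 6 completes the proofs of the theorems.

\section{Mathematical setting on the FBP}

In Sections 2--4 we take $\Ma=0$, $\alpha=\frac18$ and $\beta=\frac1{16}$. Four small numbers $s_0,\sigma_0,\tau,\e_0$ are chosen in this order, and $\e<\e_0$. The constants $C,c>0$ may depend on $s_0$ and $\sigma_0$, but not on $\tau$ or $\e$. In a term written $O(\sigma_0)$ the constant is also independent of $\sigma_0$.

\subsection{Ray coordinates}\label{rays}

If $\phi_0$ and $\tilde\phi_0$ solve \eqref{limit}, their difference is annihilated on $\p D$ by the outward field $\nabla\phi_0+\nabla\tilde\phi_0$. It vanishes by Hopf's lemma.

The holomorphic function $\p_1\phi_0-i\p_2\phi_0=|\nabla\phi_0|e^{-i\theta}$ has modulus one on $\p D$, so it extends across $\p D$ by reflection. If $l$ is counterclockwise arc length, the Cauchy--Riemann equations give
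\begin{equation}\label{CR}
d\theta/dl=-\p_\nu|\nabla\phi_0|\quad\text{on }\p D.
\end{equation}
Since $\p_\nu\phi_0>0$, the field $\nabla\phi_0$ has winding number one on $\p D$.

From now until Section 6 we assume \eqref{H}. Then $t=\theta$ is an analytic parameter on $\p D$, and $X'=Be+Ae^\perp$ with $A=|X'|\,e\cdot\nu>0$. The map $(s,t)\mapsto X(t)+se$ has Jacobian $J=A+s>0$ for $s\ge0$. Comparing the winding numbers of the curves $s=0$ and $s=\text{const}\gg1$, we see that points outside $\bar D$ have one preimage with $s>0$, and points of $D$ have none. So $(s,t)$ are coordinates on $\R^2\setminus D$. For small $s_0\le\frac14$ they extend to $s\ge-3s_0$, and the added collar lies in $G$. In these coordinates
\begin{equation}\label{grad}
\nabla u=u_s\,e+\frac{u_t-Bu_s}J\,e^\perp,\qquad
J\Div q=\p_s(Jq\cdot e-Bq\cdot e^\perp)+\p_t(q\cdot e^\perp).
\end{equation}
Extend $\phi_0$ by $\phi_0=\phi_0(X(t))+s$ for $s\ge0$. Then $\phi_0$ is $C^{1,1}$ across $\p D$, and
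\[
\nabla\phi_0=e,\qquad \Delta\phi_0=1/J\qquad\text{for }s>0.
\]
We fix an even cutoff $\chi\in C_c^\infty(-s_0/2,s_0/2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-s_0/4,s_0/4]$. Unless another argument is shown, $\chi$ means $\chi(s)$. We also put $\tilde\chi(s)=\chi(s/2)$.

\subsection{Functions analytic along the rim}

Set
\[
r=1+s,\qquad y=\log r,\qquad \delta=\e r^{-2}.
\]
The number $\delta$ is the local aspect ratio of the sheet. We identify the fluid over $\{s>-s_0\}$ with $\{s>-s_0\}\times(0,1)$ through $\zeta=z/h$, where $h=\e$ for $s\le0$. The flat slab $0<z<\e$ is identified with the same cylinder through $\zeta=z/\e$.

H\"older seminorms $[\cdot]_a$ and norms $|\cdot|_a$ refer to the distance $|y-y'|+|t-t'|+\delta|\zeta-\zeta'|$, for pairs of points with $|y-y'|\le1$. For bounded $s$ this distance is uniformly equivalent to the Euclidean distance in the flat slab, which we use over $G$. We write $|\cdot|_0$ for the supremum norm. Functions may be complex-valued, and the dot product is bilinear.

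Let $\sigma(s)\ge0$ be $\sigma_0$ times a fixed smooth function, with
\[
\sigma=\sigma_0(1+1/r)\ \text{ for }s\ge-s_0,\qquad \sigma=0\ \text{ for }s\le-2s_0\text{ and in the rest of }D.
\]
For real $\lambda$ let $\Theta_\lambda(s,t)=(s,t+\lambda\sigma(s))$, and put $u_\lambda=u\circ\Theta_\lambda$. We call $u$ \emph{admissible} if, at each point, $u_\lambda$ extends holomorphically to $|\lambda|<1$. Equivalently, $u$ extends holomorphically in $t$ to $|\operatorname{Im}t|<\sigma(s)$. Define
\[
\|u\|_a=\sup_{|\lambda|<1}|u_\lambda|_a .
\]
These norms define Banach algebras. A bounded, pointwise holomorphic family is holomorphic with values in the H\"older space, and we use this without comment.

Pulling back by $\Theta_\lambda$ replaces $\p_s$ by $\p_s-\lambda\sigma'\p_t$. The coefficients of our operators are analytic in $t$ in a fixed strip. Hence the pulled-back Laplacian $\Delta_\lambda$ is defined for $|\lambda|<1$. It equals $\p_z^2$ plus a horizontal operator, and for bounded $s$ its coefficients differ from those of $\Delta$ by $O(\sigma_0)$ in $C^1$.

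We shall use the following \emph{transfer principle}. Suppose that the pull-backs of a linear problem have solutions $u(\lambda)$ that are bounded in some norm and holomorphic in $|\lambda|<1$. Suppose also that the original problem has at most one solution. Then $u(\lambda)=u(0)\circ\Theta_\lambda$ for real $\lambda$. So $u(0)$ is admissible, and $u(0)_\lambda$ obeys the same bound.

\begin{lem}\label{transport}
(1) Let $u=u(s,t)$ be given on an interval of $s$ with left endpoint $s_1\in[-s_0,0]$. For $j=0$ and $j=2$,
\[
\Big\|r^{-j}\int_{s_1}^s(1+s')^{j-2}u_t(s',t)\,ds'\Big\|_\alpha\le C\|u\|_\alpha .
\]
The function $u(s_1,t)$, regarded as independent of $s$, obeys the same bound.\\
(2) Let $u=u(s,t,z)$ be given on the flat slab over $|s|<s_0$, and let $0<a'<a<1$. Then
\[
\Big\|\int_{-s_0}^su\,ds'\Big\|_a+\Big\|\int_{-s_0}^su_t\,ds'\Big\|_{a'}\le C_{a,a'}\|u\|_a .
\]
\end{lem}

\begin{proof}
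Let $\|u\|_a\le1$, and put $\varpi=\sigma(s)-|\operatorname{Im}t|$. Cauchy's inequality, applied to $u(s,t+l)-u(s,t)$ with $l$ real, gives $|u_t(s,t+l)-u_t(s,t)|\le C|l|^a/\varpi$. Averaging over $0<l<\varpi$, and then using Cauchy's inequality again, we get
\begin{equation}\label{cauchy}
|u_t|\le C\varpi^{a-1},\qquad |u_{tt}|\le C\varpi^{a-2}.
\end{equation}
The first bound implies H\"older continuity in complex $t$: move a distance $|t-t'|$ into the strip and integrate. Since $|d\sigma/dy|\le C$, the norm $\|\cdot\|_a$ is therefore equivalent to the H\"older norm on the complex region $\{\varpi>0\}$. This region narrows as $s$ increases. The assertions about $u(s_1,t)$ and $\int u\,ds'$ follow.

Let $I$ be the function in (1). We have $(1+s')^j\le r^j$ and $(1+s')^{-2}ds'=|d\sigma|/\sigma_0$. Integrating \eqref{cauchy} in $\sigma$ gives $|I|\le C$ and $|I_t|\le C\varpi^{\alpha-1}$. For $s''<s$ with $y-y''\le1$ it also gives
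\[
|I(s,t)-I(s'',t)|\le C|\sigma(s)-\sigma(s'')|^\alpha+C|y-y''|.
\]
This proves (1). The same argument gives the regularity in $(s,t)$ in (2). For the regularity in $z$, integrate
\[
|u_t(z)-u_t(z')|\le C\min\{\varpi^{a-1},|z-z'|^a\varpi^{-1}\}\le C|z-z'|^{a'}\varpi^{a-a'-1}.\qedhere
\]
\end{proof}

\subsection{The flattened equations}

Put $H=rh/\e$, $p=\nabla h$, $\D=(\p_y,\p_t,\delta^{-1}\p_\zeta)$ and $dm=r^{-1}dy\,dt\,d\zeta$. In the frame $(e,e^\perp,e_3)$ the physical gradient is given by
\begin{equation}\label{Th}
r\nabla\vp=T_h\D\vp,\qquad
T_h=\begin{pmatrix}1&0&-\zeta\,p\cdot e/H\\-B/J&r/J&-\zeta\,p\cdot e^\perp/H\\0&0&1/H\end{pmatrix}.
\end{equation}
Also $dx\,dz=\e JHr\,dm$, and so
\begin{equation}\label{energy}
\frac1\e\int\nabla\vp\cdot\nabla\eta\,dx\,dz=\int a_h\D\vp\cdot\D\eta\,dm,\qquad a_h=\frac{JH}r\,T_h^\top T_h .
\end{equation}
For complex $h$, these formulas define $\nabla\vp$ and the Laplace equation. Let $a_\flat$ be the matrix of the flat slab ($H=r$, $p=0$) for $s\le s_0$, continued independently of $s$ for $s\ge s_0$.

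The reference surface is $h_*=\e$ for $s\le0$ and
\[
h_*=\frac{\e A}{A+s(1-\chi(s/\e))}\quad\text{for }s\ge0 .
\]
On $s\ge0$ it satisfies
\begin{equation}\label{hstar}
\|r(h_*/\e-A/J)\|_\alpha+\|\nabla h_*\|_\alpha\le C\e^{1-\alpha}.
\end{equation}
Let $\mathcal H$ be the space of $C^1$ functions $k$ that vanish for $s\le0$ and have finite norm
\[
\|k\|_{\mathcal H}=\|rk/\e\|_\alpha+\|\nabla k\|_\alpha .
\]
From now on $\|h-h_*\|_{\mathcal H}<\tau$.

A \emph{cell} is a set $K=\{|y-y_0|<\delta(y_0),\ |t-t_0|<\delta(y_0),\ 0<\zeta<1\}$. On a cell, $\delta$ and $r$ are constant up to a factor $1+O(\e)$.

\begin{lem}\label{coeff}
We have $\|T_h\|_\alpha+\|a_h\|_\alpha\le C$. The pull-backs of the form \eqref{energy} are uniformly coercive for $|\lambda|<1$. On a cell $K$ centered at $s\in[0,s_0]$,
\begin{equation}\label{nearrim}
\sup_K|(a_h-a_\flat)_\lambda|+[(a_h-a_\flat)_\lambda]_{\alpha;K}\le C(\tau+\e^{1-\alpha}+s).
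\end{equation}
\end{lem}

\begin{proof}
Let $k=h-h_*$ and $\hat k=rk/\e$. By \eqref{grad}, $\|\hat k\|_\alpha+\|\delta(\hat k_y,\hat k_t)\|_\alpha\le C\tau$. Interpolation on squares of side $\delta$, for each $\lambda$, gives $|(\nabla k)_\lambda|\le C\tau\delta^\alpha$. Therefore $\|\zeta\nabla k\|_\alpha\le C\tau$, and hence $\|T_h-T_{h_*}\|_\alpha+\|a_h-a_{h_*}\|_\alpha\le C\tau$. The matrix $a_{h_*}$ is uniformly positive definite, uniformly Lipschitz, and analytic in $t$ in a fixed strip. It equals $a_\flat$ for $s\le0$. The assertions follow for small $\sigma_0$ and $\tau$.
\end{proof}

\section{The linear problems}

\subsection{The Dirichlet problem in the thin layer}

Let $\dist_\delta$ be the horizontal distance in the metric $\delta^{-2}(dy^2+dt^2)$. For an admissible vector field $\ff=(f_1,f_2,f_3)$ and an admissible function $f$, put
\[
\mathcal N(K)=\sup_{|\lambda|<1}\Big([\ff_\lambda]_{\alpha;K}+\delta^{1-\alpha}\sup_K(|\ff_\lambda|+|f_\lambda|)\Big).
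\]

\begin{lem}\label{layer}
Let $a=a_h$ or $a=a_\flat$. Suppose that $f_3=0$ on $\zeta=0$ and that $\sup_K\mathcal N(K)<\infty$. Consider the problem
\begin{equation}\label{weak}
\int a\D v\cdot\D\eta\,dm=\int(\ff\cdot\D\eta+f\eta)\,dm,
\end{equation}
where $v$ and the test functions $\eta$, of bounded support, vanish on $\{\zeta=1\}\cup\{s=-s_0\}$. There is exactly one solution for which the means of $|\D v|^2$ over cells are bounded. It is admissible and depends holomorphically on $(h,\ff,f)$. For cells $K$ centered in $s\ge-3s_0/4$,
\begin{equation}\label{layerest}
\sup_K\big(\delta^{-1-\alpha}|v_\lambda|+\delta^{-\alpha}|(\D v)_\lambda|\big)+[(\D v)_\lambda]_{\alpha;K}\le C\sup_{K'}e^{-c\dist_\delta(K,K')}\mathcal N(K').
\end{equation}
In particular $\|\D v\|_\alpha\le C\sup_K\mathcal N(K)$ on $s\ge-s_0/2$.
\end{lem}

\begin{proof}
The pulled-back problems have the same form, with uniform bounds. By the transfer principle it suffices to treat one of them.

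Take a horizontal partition of unity $\chi_j$, with $|\D\chi_j|\le C/\delta$, subordinate to a cover by cells $K_j$ of bounded overlap. Let $\Lambda_j(\eta)$ be the right side of \eqref{weak} evaluated at $\chi_j\eta$. In $\Lambda_j$ we may subtract from $r^{-1}\ff$ its value at a bottom point of $K_j$, since that value is a constant horizontal vector. Poincar\'e's inequality $\int_0^1|\eta|^2d\zeta\le\int_0^1|\delta\D\eta|^2d\zeta$ then gives
\[
|\Lambda_j(\eta)|\le C\mathcal N(K_j)\,\delta_j^\alpha\,m(K_j)^{1/2}\|\D\eta\|_{L^2(K_j,dm)},
\]
where $\delta_j$ is the value of $\delta$ on $K_j$. Let $v_j$ be the Lax--Milgram solution with right side $\Lambda_j$. Put $d_j=\dist_\delta(\cdot,K_j)$, so that $|\D d_j|\le1/\delta$. Test with $e^{2\mu d_j}\bar v_j$, first truncating $d_j$. For a small fixed $\mu>0$, Poincar\'e's inequality absorbs the commutator, and we obtain
\[
\|e^{\mu d_j}\D v_j\|_{L^2(dm)}\le C\mathcal N(K_j)\,\delta_j^\alpha\,m(K_j)^{1/2}.
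\]
Over a $\dist_\delta$-distance $R$, the quantities $\delta$ and $r$ change by at most a factor $e^{C\e R}$. A ball of radius $R$ thus meets at most $C(1+R)^2e^{C\e R}$ of the cells $K_j$. So $v=\sum v_j$ converges, and the root mean square of $\delta^{-\alpha}\D v$ on $K$ is bounded by the right side of \eqref{layerest}. The same weighted estimate with a decaying weight proves uniqueness.

Now rescale a cell to unit size, subtract the constant from $r^{-1}\ff$ as above, and reflect evenly in $\zeta=0$. The coefficients and data remain $C^\alpha$, because $a_{13},a_{23},a_{31},a_{32}$ and $f_3$ vanish there. The interior and Dirichlet $C^{1,\alpha}$ estimates for strongly elliptic systems in divergence form \cite[Chapter III]{Gi} give \eqref{layerest}. For pairs of points in no common cell, the H\"older bound follows from $|\D v|\le C\delta^\alpha\sup\mathcal N$. Each $v_j$ depends holomorphically on the data, and the sum converges locally uniformly.
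\end{proof}

\subsection{The mixed problem at the rim}

Let $S=\{|s|<s_0\}\times(0,\e)$. For admissible $n(s,t)$, defined for $s<0$ and vanishing for $s\le-s_0/2$, put
\[
\|n\|_*=\sup_{|\lambda|<1}\sum_{j=1}^4\ \sup_{s<0}\,|s|^{j-\alpha}(1+|s|/\e)^2|\nabla^jn_\lambda| .
\]
For $s<0$ we write $b=(1/|s|+1/\e)^{-1}$, which is comparable to $\min\{|s|,\e\}$.

\begin{lem}\label{mixed}
There is a unique harmonic function $w$ in $S$, continuous on $\bar S$, such that $w=0$ on $|s|=s_0$, $w_z=0$ on $z=0$, and
\[
w=\chi g\ \text{ for }z=\e,\ s\ge0,\qquad w_z=n_s\ \text{ for }z=\e,\ s<0 .
\]
It satisfies $\|w\|_\alpha\le C(\|g\|_\alpha+\|n\|_*)$.
\end{lem}

\begin{proof}
Even reflection in $z=0$ and $z=\e$ turns the homogeneous mixed problem into a periodic Dirichlet problem in
\[
\hat S=(\{|s|<s_0\}\times\R)\setminus\Sigma,\qquad \Sigma=(\R^2\setminus D)\times(2\mathbb Z+1)\e .
\]
Uniqueness follows from the maximum principle. Let $d$ be the distance to $\Sigma$.

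{\bf Step 1. A barrier.} The plane slit domain $\R^2\setminus\{\xi\ge0,\ z\in(2\mathbb Z+1)\e\}$ is simply connected. Let $R(\xi,z)$ be its conformal radius, which shares the symmetries of the domain. Liouville's equation and the theorems of Koebe and Bieberbach \cite{Po} give
\[
\Delta\log R=-4R^{-2},\qquad d\le R\le4d,\qquad|\nabla R|\le4,\qquad|\nabla^jR|\le C_jR^{1-j}.
\]
Here we take $\xi=\xi(x)$ to be the signed distance to $\p D$, negative in $D$, so that $d$ is also the plane distance from $(\xi,z)$ to the slits. As a function on $\hat S$,
\[
\Delta R^\alpha\le\alpha R^{\alpha-2}\big(16\alpha-4+4R|\Delta\xi|\big)\le-\alpha R^{\alpha-2},
\]
since $\alpha=\frac18$ and $R\le C(s_0+\e)$ is small.

{\bf Step 2. An isomorphism.} Let $\mathcal W$ consist of the functions on $\hat S$ that are even about $z=0$ and $z=\e$, vanish on $|s|=s_0$, and have scale-invariant $C^{2,\alpha}$ norm $O(d^\alpha)$ on each ball of radius $d/2$. Here $d$ is taken at the center, and balls are intersected with $\hat S$. Let $\mathcal Y$ consist of the even functions whose scale-invariant $C^\alpha$ norm on these balls is $O(d^{\alpha-2})$.

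Given a source in $\mathcal Y$, cut it off near $\Sigma$ and solve the Dirichlet problem. Step 1 bounds the solution by $CR^\alpha$. Interior and boundary Schauder estimates \cite[Chapter 6]{GT} allow us to remove the cutoff. Hence $\Delta:\mathcal W\to\mathcal Y$ is invertible, uniformly in $\e$. The operator $\Delta_\lambda-\Delta$ has norm $O(\sigma_0)$, so the same holds for $\Delta_\lambda$, with an inverse holomorphic in $\lambda$. Note that $|u|\le d^\alpha$ and $|\nabla u|\le d^{\alpha-1}$ imply $|u|_\alpha\le C$ on $S$.

{\bf Step 3. The boundary data.} Normalize $\|g\|_\alpha+\|n\|_*=1$. Extend $\chi g_\lambda$ evenly in $s$, and mollify it in $x$ at scale $cR$. The result $W_1$ is even in $z$, equals $\chi g_\lambda$ on $\Sigma$, and vanishes near $|s|=s_0$. It is bounded in $C^\alpha$, and $|\nabla^jW_1|\le Cd^{\alpha-j}$ for $1\le j\le3$.

On $S$ put
\[
W_2=(n_s)_\lambda\,(z-\e)\,\chi\big((\e-z)/b\big)\ \text{ for }s<0,\qquad W_2=0\ \text{ for }s\ge0.
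\]
Then $\p_zW_2=(n_s)_\lambda$ for $z=\e$, $s<0$, and $W_2$ vanishes near $z=0$. On its support $d$ is comparable to $|s|$, and
\[
|\nabla^jW_2|\le C|s|^{\alpha-3}b^{3-j}\le Cd^{\alpha-j},\qquad 0\le j\le3 .
\]
So the even extension of $\Delta_\lambda(W_1+W_2)$ from $S$ is bounded in $\mathcal Y$. Subtracting from $W_1+W_2$ the corresponding solution in $\mathcal W$, we solve the pulled-back problem, holomorphically in $\lambda$. The transfer principle completes the proof.
\end{proof}

\subsection{The linearized smooth fit condition}

Let $\mathcal U$ be the Banach space of triples $U=(n,g,F)$ with norm
\[
\|U\|=\|n\|_*+\|r^2g\|_\alpha+\|F\|_\beta .
\]
Here $n$ is as above, $g(s,t)$ is defined for $s\ge0$, and $F$ is a function on $G\times(0,\e)$ that vanishes outside $-s_0/2\le s\le-s_0/4$.

The next proposition is the main linear result. A solution of a mixed problem normally has a gradient that blows up at the rim. Prescribing only the derivative along the rays on the free part leaves one function of $t$ undetermined, and this freedom removes the singularity.

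\begin{prop}\label{kutta}
There is a linear map $U\mapsto\vp^\flat$, where $\vp^\flat$ is defined on the flat slab over $G\cup\{0\le s<s_0\}$ and has trace $\psi^\flat$ on $z=\e$, with the following properties.\\
(1) Over $G$ we have $\Delta\vp^\flat=F$, and $\vp^\flat_z=n$ on $z=\e$. Moreover $\vp^\flat_z=0$ on $z=0$, $\vp^\flat=0$ over $\p\omega$, and $\psi^\flat_s=\chi g$ for $s\ge0$.\\
(2) $\|\vp^\flat\|_0+\|\Delta\vp^\flat\|_0\le C\|U\|$, and $|\nabla\vp^\flat|\le C\|U\|$ over $G\setminus\{s>-s_0\}$.\\
(3) On $|s|\le s_0/2$ we have $\|\D\vp^\flat\|_\alpha+\e^{-1-\alpha}\|\vp^\flat-\psi^\flat\|_0\le C\|U\|$.
\end{prop}

\begin{proof}
Let $\|U\|=1$.

{\bf Step 1. Integration along the rays.} Let $w$ be given by Lemma \ref{mixed}. Define
\[
\vp_1=\int_{-s_0}^s\tilde\chi w\,ds',
\]
extended by zero to the rest of $G\times(0,\e)$. Since $\tilde\chi=1$ on the supports of $n$ and $\chi g$, the function $\vp_1$ satisfies all the boundary conditions in (1). By Lemma \ref{transport}, the horizontal derivatives of its trace on $z=\e$ are bounded in $\|\cdot\|_\alpha$. In $S$ we have $\|\p_s\vp_1\|_\alpha+\|\p_t\vp_1\|_{3\alpha/4}\le C$.

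Put $E=\Delta\vp_1$. Since $w$ is harmonic,
\[
\p_sE=2\nabla\tilde\chi\cdot\nabla w+w\Delta\tilde\chi+[\p_s,\Delta]\vp_1 .
\]
The commutator is a second order operator in $(s,t)$ alone, with analytic coefficients. So the right side has the form $\p_su_1+\p_tu_2+u_3$, where each $u_i$ is a combination of $w$, $\p_s\vp_1$ and $\p_t\vp_1$ with smooth coefficients analytic in $t$. The $u_i$ and $E$ vanish near $s=-s_0$. Thus
\[
E=u_1+\int_{-s_0}^s(\p_tu_2+u_3)\,ds',
\]
and Lemma \ref{transport}(2) yields $\|E\|_\beta\le C$.

{\bf Step 2. An oblique derivative problem.} Extend $F-E$ evenly and periodically in $z$, and solve
\[
\Delta\vp_2=F-E\ \text{ in }G\times\R,\qquad\vp_2=0\ \text{ over }\p\omega,\qquad\p_s\vp_2=0\ \text{ over }\p D .
\]
The field $\p_s=e$ points strictly out of $D$. The maximum principle, with barriers independent of $z$, and Schauder theory \cite[Section 6.7]{GT} show that
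\[
u\mapsto(\Delta u,\ \p_su|_{\p D\times\R})
\]
is an isomorphism from the even periodic $C^{2,\beta}$ functions vanishing over $\p\omega$ onto the even periodic pairs in $C^\beta\times C^{1,\beta}$. The bound on its inverse is independent of the period. The pull-backs differ from this operator by $O(\sigma_0)$. By the transfer principle, $(\vp_2)_\lambda$ is bounded in $C^{2,\beta}$.

For $s>0$ put $\vp_2(s,t,z)=\vp_2(0,t,z)$. Because $\p_s\vp_2=0$ at $s=0$, the extension is $C^{1,1}$, with uniform bounds for $|\lambda|<1$. It satisfies $\p_z\vp_2=0$ on $z=0$ and on $z=\e$. Hence $\vp^\flat=\vp_1+\vp_2$ satisfies (1) and (2), together with
\[
\|\nabla_x\vp^\flat\|_0+\|\nabla\psi^\flat\|_\alpha\le C\quad\text{on }|s|<s_0 .
\]

{\bf Step 3. Regularity at the rim.} The function $\tilde\chi\vp^\flat$ is continuous, has a bounded Laplacian, and has a $C^{1,\alpha}$ trace on $z=\e$. It is therefore $C^{1,\alpha}$ up to $z=\e$. Indeed, after subtracting a local $C^{1,\alpha}$ solution with the same source and trace, we can reflect the remainder. So $\tilde\chi(\vp^\flat-\psi^\flat)$ is the solution of \eqref{weak} with
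\[
a=a_\flat,\qquad\ff=-a_\flat\D(\tilde\chi\psi^\flat),\qquad f=-Jr^2\Delta(\tilde\chi\vp^\flat).
\]
Here $f_3=0$ and $\mathcal N(K)\le C$. Lemma \ref{layer} gives (3).
\end{proof}

\subsection{Connection with the bore}

Put $\Phi=\phi_0+\vp^\flat$ on $G\times(0,\e)$.

\begin{lem}\label{bore}
There are functions $\Psi,u$ on $P_\e$ and a number $Q$, all affine in $U$, with the following properties.\\
(1) $\Psi$ is harmonic and satisfies the slip condition in the part of $P_\e$ over $D\setminus\{s\ge-s_0/2\}$. In the bore, $\nabla\Psi\to(0,0,-Q/|\omega|)$ as $z\to\infty$.\\
(2) Where $\dist(x,\omega)>2\e$ we have $\Psi=\Phi+u$, and $u$ is harmonic with $u_z=0$ on $z=0$ and $z=\e$.\\
(3) Over each compact subset of $G$, $u=O(\e^{1/4}(1+\|U\|))$ as $\e\to0$. On $-s_0/2\le s\le-s_0/4$,
\[
\|u\|_\beta+\|\nabla u\|_\beta\le C\e^{1/4}(1+\|U\|).
\]
\end{lem}

\begin{proof}
Let $\chi_\e(x)$ vanish for $\dist(x,\omega)\le\e$ and equal $1$ for $\dist(x,\omega)\ge2\e$, with $|\nabla\chi_\e|\le C/\e$. Let $L=\p\omega\times(0,\e)$, with normal $\nu$ pointing into $\omega$, and put $Q=-\int_L\p_\nu\Phi$. Define
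\[
\Lambda(\eta)=-\int_L\eta\,\p_\nu\Phi-\frac Q{|\omega|}\int_{\omega\times\{2\e\}}\eta+\int_{G\times(0,\e)}\nabla((1-\chi_\e)\Phi)\cdot\nabla\eta .
\]
Since $\Lambda(1)=0$, we may assume that $\eta$ has mean zero on $\omega\times(0,1)$. The trace embedding of $H^1(\omega\times(0,1))$ into $L^4$ of the boundary bounds the first term by $C\e^{3/4}(1+\|U\|)\|\nabla\eta\|_{L^2}$. The other two terms obey the same bound with $\e$ in place of $\e^{3/4}$. For the last one we use that $\Phi=0$ on $L$, so that $\nabla((1-\chi_\e)\Phi)$ is bounded on a set of volume $O(\e^2)$.

Let $u$ be the finite energy solution of $\int_{P_\e}\nabla u\cdot\nabla\eta=\Lambda(\eta)$, with mean zero over $\{-s_0<s<0\}\times(0,\e)$. Then
\begin{equation}\label{uenergy}
\|\nabla u\|_{L^2(P_\e)}\le C\e^{3/4}(1+\|U\|).
\end{equation}
Set
\[
\Psi=\chi_\e\Phi-\frac Q{|\omega|}(z-2\e)_++u .
\]
Integration by parts gives the equation in (1), and separation of variables in the bore gives the limit. Statement (2) is clear from the support of $\Lambda$.

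Reflect $u$ evenly in $z$. By \eqref{uenergy}, its gradient has root mean square at most $C\e^{1/4}(1+\|U\|)$ on $G\times(0,1)$. Interior estimates for harmonic functions give (3). They include the holomorphic extension to a fixed complex neighborhood, which suffices for small $\sigma_0$.
\end{proof}

\section{The existence of a solution to the impinging jet problem}

We write $\phi=\phi_0+\vp$ near and beyond the rim. The two conditions on $\Gamma$ are
\begin{equation}\label{fb}
h_s=\vp_z-p\cdot\nabla_x\vp,\qquad e\cdot\nabla_x\vp+\tfrac12\nabla\vp\cdot\nabla\vp=0 .
\end{equation}
The trace $\psi$ of $\vp$ on $\Gamma$ satisfies $\psi_s=e\cdot\nabla_x\vp+h_s\vp_z$. So, when the first condition holds, the second is equivalent to
\begin{equation}\label{bern}
\psi_s=\mathcal B(\vp,h):=\big[\vp_z(\vp_z-p\cdot\nabla_x\vp)-\tfrac12\nabla\vp\cdot\nabla\vp\big]_{\zeta=1}.
\end{equation}
By \eqref{Th},
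\begin{equation}\label{quad}
\|r^2\mathcal B(\vp,h)\|_\alpha\le C\|\D\vp\|_\alpha^2 .
\end{equation}
We first satisfy \eqref{bern} and all the conditions on the solid walls for a given $h$. Then we determine $h$.

\subsection{The flow below a given surface}\label{inner}

Let $U=(n,g,F)$ with $\|U\|<\tau$, and let $\vp^\flat,\psi^\flat,\Psi,u$ be as in Section 3. For $s\ge0$ put
\[
\psi=\psi^\flat(0,t)+\int_0^sg\,ds',\qquad\vp^a=\psi+\chi(\vp^\flat-\psi^\flat).
\]
Then $\vp^a=\vp^\flat$ for $0\le s\le s_0/4$, and we put $\vp^a=\vp^\flat$ for $s\le0$. Lemma \ref{transport}(1) with $j=0$ and Proposition \ref{kutta} give $\|\D\vp^a\|_\alpha\le C\|U\|$ on $s\ge-s_0/2$.

Let $v$ solve \eqref{weak} with $a=a_h$, and with data that vanish for $s<0$ and are given for $s\ge0$ by
\begin{equation}\label{data}
\ff=\chi a_\flat\D\vp^\flat-a_h\D\vp^a,\qquad f=rH+Jr^2\Div(\chi\nabla\vp^\flat).
\end{equation}
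The divergence in \eqref{data} is taken in the flat slab, and it is bounded by Proposition \ref{kutta}. By \eqref{energy}, the function $\vp=\vp^a+v$ satisfies
\begin{equation}\label{phieq}
\Delta\vp=-1/J\ \ (s>0),\qquad\Delta\vp=F\ \ (s<0),\qquad\vp_z=0\ \text{ on }\zeta=0,
\end{equation}
with no singular term on $s=0$. Its trace on $\Gamma$ is $\psi$.

We check the hypotheses of Lemma \ref{layer}. The field $\ff$ is continuous across $s=0$, since $a_h=a_\flat$ there, and $f_3=0$ on $\zeta=0$. Next, $\delta^{1-\alpha}r=\e^{1-\alpha}r^{2\alpha-1}\le C\e^{1-\alpha}$. Finally, $\ff=(a_\flat-a_h)\D\vp^\flat$ for $s\le s_0/4$. With \eqref{nearrim}, a cell centered at $s\ge0$ therefore has
\[
\mathcal N(K)\le C\big(\varkappa+\min\{s,1\}\|U\|\big),\qquad\varkappa:=(\tau+\e^{1-\alpha})\|U\|+\e^{1-\alpha}.
\]
Lemma \ref{layer} gives
\begin{equation}\label{phiest}
\|\D\vp\|_\alpha\le C(\|U\|+\e^{1-\alpha})\quad\text{on }s\ge-s_0/2 .
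\end{equation}
A cell at $s<0$ and a cell at $s'\ge0$ are at $\dist_\delta$-distance at least $c(|s|+\min\{s',1\})/\e-C$. So for cells centered at $-3s_0/4\le s<0$, the left side of \eqref{layerest} is at most
\begin{equation}\label{decay}
C\varkappa\,e^{-c|s|/\e}.
\end{equation}

For $s<0$ we have $\Delta_\lambda v_\lambda=0$, and $v_\lambda=0$ on $z=\e$. On a half ball of radius $cb$ centered on $z=\e$, subtract from $v_\lambda$ its linear Taylor polynomial at the center. This polynomial is a multiple of $z-\e$, so it solves the same equation. Odd reflection, interior estimates and \eqref{decay} give
\begin{equation}\label{vz}
|\nabla^j\p_zv_\lambda|\le C\varkappa\,b^{\alpha-j}e^{-c|s|/\e}\quad\text{on }z=\e,\ -s_0/2\le s<0,\ \ 0\le j\le4 .
\end{equation}

Now define $\mathcal T_h(U)=(n',g',F')$ by
\[
n'=-\chi v_z|_{z=\e},\qquad g'=\mathcal B(\vp,h),\qquad F'=2\nabla\chi\cdot\nabla(u-v)+(u-v)\Delta\chi,
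\]
where $n'$ and $F'$ are taken on $s<0$. By \eqref{vz}, $\|n'\|_*\le C\varkappa$. The component $g'$ is estimated by \eqref{quad} and \eqref{phiest}, and $F'$ by Lemma \ref{bore} and \eqref{decay}. Altogether,
\begin{equation}\label{Test}
\|\mathcal T_h(U)\|\le C(\e^{1/4}+\tau\|U\|)\qquad\text{for }\|U\|<\tau .
\end{equation}

\begin{prop}\label{innerfix}
For small $\tau$ and $\e_0$, the map $\mathcal T_h$ is a contraction of $\{\|U\|\le\tau/2\}$ into $\{\|U\|\le\tau/4\}$. Its fixed point $U(h)$ is holomorphic in $h$, and $\|U(h)\|\le C\e^{1/4}$.
\end{prop}

\begin{proof}
The map is holomorphic in $(U,h)$. By \eqref{Test} and Cauchy's inequality, its derivative in $U$ on $\{\|U\|\le\tau/2\}$ has norm at most $C(\e^{1/4}/\tau+\tau)$. Choose $\tau$, and then $\e_0$, so that this is at most $\frac12$ and the right side of \eqref{Test} is at most $\tau/4$. The iterates converge uniformly in $h$, so their limit is holomorphic. Its norm is at most $2\|\mathcal T_h(0)\|$.
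\end{proof}

We assemble the potential as
\begin{equation}\label{assemble}
\phi=\begin{cases}\Psi&\text{over }D\setminus\{s\ge-s_0/2\},\\
\phi_0+\vp^\flat+\chi v+(1-\chi)u&\text{for }-s_0/2\le s\le0,\\
\phi_0+\vp&\text{for }s\ge0 .\end{cases}
\end{equation}
In the middle region, $\Delta\phi=F-F'$, and $\phi_z=n-n'$ on $z=\e$. So, whenever $n=n'$ and $F=F'$, the function $\phi$ is harmonic in $\Omega$ and satisfies the slip condition on $N$ and on the wall. Its gradient is H\"older continuous at the rim. In particular,
\begin{equation}\label{rim}
\vp_z=0\quad\text{on the rim}.
\end{equation}

\subsection{The free surface}\label{outer}

Take $U=U(h)$, so that $\|\D\vp\|_\alpha\le C\e^{1/4}$. For $s\ge0$ define
\[
q=h\int_0^1\nabla_x\vp\,d\zeta,\qquad\mathcal G=J(\vp_z-p\cdot\nabla_x\vp)\big|_{\zeta=1}+h .
\]
By \eqref{Th},
\begin{equation}\label{qG}
\|r^2q/\e\|_\alpha+\|\mathcal G\|_\alpha\le C\e^{1/4}.
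\end{equation}
Integrating the flattened form of \eqref{phieq} in $\zeta$ gives $\mathcal G=-J\Div q$ in the sense of distributions. We define a new surface $h'$ by either of the two expressions
\begin{align}
Jh'&=\e A+\int_0^s\mathcal G\,ds'\label{h1}\\
&=\e A-\big[Jq\cdot e-Bq\cdot e^\perp\big]_0^s-\int_0^s\p_t(q\cdot e^\perp)\,ds',\label{h2}
\end{align}
which agree by \eqref{grad}. The second expression controls the thickness, and the first controls the slope.

\begin{prop}\label{outerfix}
The map $h\mapsto h'$ has a unique fixed point with $\|h-h_*\|_{\mathcal H}\le\tau/2$. It satisfies $\|h-h_*\|_{\mathcal H}\le C\e^{1/4}$. Together with \eqref{assemble}, it solves the FBP.
\end{prop}

\begin{proof}
By \eqref{h2}, \eqref{qG} and Lemma \ref{transport}(1) with $j=0$,
\[
\|r(h'/\e-A/J)\|_\alpha\le C\e^{1/4}.
\]
By \eqref{h1},
\[
h'_s=\frac{\mathcal G-h'}J,\qquad\frac{h'_t}J=\frac1{J^2}\Big((\e-h')A_t+\int_0^s\mathcal G_t\,ds'\Big).
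\]
Lemma \ref{transport}(1) with $j=2$ and \eqref{grad} give $\|\nabla h'\|_\alpha\le C\e^{1/4}$.

At $s=0$ we have $h'=\e$ and $p=0$, and \eqref{rim} gives $\mathcal G=\e$. Thus $\nabla h'=0$ there. So $h'$, extended by $\e$ to $s<0$, belongs to $h_*+\mathcal H$. By \eqref{hstar}, $\|h'-h_*\|_{\mathcal H}\le C\e^{1/4}$.

The map $h\mapsto h'$ is holomorphic on the ball of radius $\tau$. For small $\e_0$, Cauchy's inequality shows that it is a contraction of the closed ball of radius $\tau/2$. All our maps commute with complex conjugation, so the fixed point and its potential are real.

At the fixed point, differentiating \eqref{h1} gives the first condition in \eqref{fb}. The identity $g=g'$ is \eqref{bern}, so the second condition holds too. The remaining equations were verified after \eqref{assemble}. On the rim, $\nabla\phi\cdot\nu=e\cdot\nu+O(\e^{1/4})>0$. Finally, $e\cdot\nu\,dl=A\,dt$, so conservation of mass gives
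\begin{equation}\label{flux}
|\omega|v_{in}=Q=\int_{\p D\times(0,\e)}\nabla\phi\cdot\nu=\e\int_0^{2\pi}A\,dt+O(\e^{5/4})>0.\qedhere
\end{equation}
\end{proof}

\subsection{Local uniqueness}

\begin{prop}\label{unique}
Let $(\phi,h)$ solve the FBP with $\Ma=0$. Suppose that $\|h-h_*\|_{\mathcal H}\le\tau/2$, and that $\|\D(\phi-\phi_0)\|_\alpha\le\tau$ on $s\ge0$. Then $(\phi,h)$ is the solution of Proposition \ref{outerfix}, up to an additive constant in $\phi$.
\end{prop}

\begin{proof}
Put $g=\mathcal B(\phi-\phi_0,h)$. By \eqref{quad}, $\|r^2g\|_\alpha\le C\tau^2\le\tau/4$ if $\tau$ is small. With this $g$ held fixed, Proposition \ref{innerfix} shows that the equations $n=n'$, $F=F'$ have a real solution with $\|U\|\le\tau/2$. Let $\hat\phi$ be the corresponding potential \eqref{assemble}.

The difference $W=\phi-\hat\phi$ is harmonic and satisfies the slip condition on the solid walls. By \eqref{bern}, its trace on $\Gamma$ is independent of $s$. It is bounded outside the bore, and in the bore $W=c_1z+O(1)$ by separation of variables. Changing the sign of $W$ if necessary, we may assume $c_1\le0$.

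Let $W_0$ be the maximum of $W$ on the rim. Then $(W-W_0)_+$ is bounded and vanishes on $\Gamma$. The part of $\Omega$ within distance $2R$ of the origin has volume $O(R)$. Test the equation with $(W-W_0)_+\eta_R^2$, where $\eta_R$ is a cutoff at scale $R$. This gives
\[
\int\eta_R^2|\nabla(W-W_0)_+|^2\le C/R,
\]
and hence $W\le W_0$ in $\Omega$. The maximum is thus attained on the rim, where $W_z=0$. Hopf's lemma holds in $C^{1,\alpha}$ domains \cite{AN}, so $W$ is constant.

It follows that $g'=g$, and so $U=U(h)$. The first condition in \eqref{fb} then gives $h'=h$.
\end{proof}

\section{The existence of subsonic jets}

In this section $\e$ is fixed, $N$ is smooth, and constants may depend on $\e$. We write \eqref{euler} as $\Div(\nabla\phi-\jj)=0$ with $\jj=(1-\rho)\nabla\phi$, and first regard $\jj$ as given on the flattened domain.

Fix $\mu>0$ such that $\mu^2$ is smaller than the first positive Neumann eigenvalue of $\omega$. Let $\mathcal J$ be the Banach space of vector fields $\jj$ such that
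\begin{itemize}
\item $j_3=0$ on the wall, $\jj\in C^\alpha(\bar P_\e)$, and $\|r\jj\|_\alpha<\infty$ on $s\ge-2s_0$;
\item $e^{\mu z}(\jj-j_\infty e_3)$ has finite $C^\alpha$ norm in the bore, for some constant $j_\infty$.
\end{itemize}
The norm is the sum of these norms and $|j_\infty|$.

\begin{lem}\label{source}
For small $\jj\in\mathcal J$ there is a pair $(\phi,h)$, holomorphic in $\jj$ and equal at $\jj=0$ to the solution of Section 4, with the following properties. It satisfies the smooth fit condition and \eqref{bern}, and $\int_\Omega(\nabla\phi-\jj)\cdot\nabla\eta=0$ for all test functions $\eta$.
\end{lem}

\begin{proof}
Let $P^+$ be the union of $P_\e$ and the flat slab over $0\le s<s_0$. Let $\chi^+$ equal $1$ on $P_\e$ and $\chi$ for $s\ge0$. We solve
\[
\int_{P^+}(\nabla\vp_3-\chi^+\jj)\cdot\nabla\eta=0
\]
with $\vp_3-j_\infty(z-2\e)_+$ of finite energy, normalized by its mean on a ball in the bore. The pull-backs of this problem are coercive, so the Lax--Milgram lemma applies. Schauder estimates, separation of variables in the bore and the transfer principle show that, on $P_\e$ and for $s\le s_0/2$, the field $\nabla\vp_3$ obeys the bounds defining $\mathcal J$, with constant $C\|\jj\|$.

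We repeat Section 4 with three changes.

First, apply Proposition \ref{kutta} and Lemma \ref{bore} to $(n,\,g-\chi\p_s\vp_3|_{z=\e},\,F)$. Add $\vp_3$ to the resulting $\vp^\flat$ and $\Psi$. The new trace $\psi^\flat$ still satisfies $\psi^\flat_s=g$ for $0\le s\le s_0/4$.

Second, put $b_h=JHT_h^\top$, so that $\e^{-1}\int\jj\cdot\nabla\eta\,dx\,dz=\int b_h\jj\cdot\D\eta\,dm$. Let $b_\flat$ be the same matrix for the flat slab. Replace \eqref{data} by
\[
\ff=\chi(a_\flat\D\vp^\flat-\chi b_\flat\jj)-(a_h\D\vp^a-b_h\jj),\qquad f=rH+Jr^2\Div\big(\chi(\nabla\vp^\flat-\chi\jj)\big).
\]
As before, $\ff=0$ at $s=0$ and $f_3=0$ on the wall. The divergence is bounded, since $\nabla\vp_3-\chi\jj$ is divergence free.

Third, replace $\nabla\vp$ by $\nabla\vp-\jj$ in $q$ and $\mathcal G$.

The definition of $\mathcal T_h$ is unchanged. Identity \eqref{rim} becomes $\vp_z-j_3=0$, so again $\nabla h'=0$ at $s=0$. The identity $\mathcal G=-J\Div q$ still holds. Each estimate of Section 4 acquires only an additive term $C\|\jj\|$. For small $\jj$, both contractions therefore have fixed points, holomorphic in $\jj$. The equation $h'=h$ now says that $\nabla\phi-\jj$ is tangent to $\Gamma$.
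\end{proof}

\begin{prop}\label{gas}
For small $\Ma$ the FBP has a uniformly subsonic solution.
\end{prop}

\begin{proof}
Let $\phi$ be given by Lemma \ref{source}, and put $\mathcal R(\jj,\Ma^2)=(1-\rho)\nabla\phi$, with $|\nabla\phi|^2$ read as $\nabla\phi\cdot\nabla\phi$. We claim that $\mathcal R$ is a bounded holomorphic map into $\mathcal J$ near $(0,0)$.

In $P_\e$, the function $\phi-\vp_3$ is harmonic and satisfies the slip condition on the smooth solid walls. So, away from the rim, its gradient is smooth up to the boundary and converges exponentially in the bore. As in Lemma \ref{bore}, this gradient is admissible and bounded on $-2s_0\le s\le-s_0/4$. On $s\ge-s_0/4$, the fields $\nabla\phi_0$ and $r\nabla\vp$ are bounded in $\|\cdot\|_\alpha$. For $s\ge0$ we have $\nabla\phi_0=e$, so $r(\nabla\phi\cdot\nabla\phi-1)$ is bounded in this norm as well. Also $\phi_z=j_3=0$ on the wall. This proves the claim.

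Since $\mathcal R(\jj,0)=0$, the implicit function theorem gives a solution of $\jj=\mathcal R(\jj,\Ma^2)$ for small $\Ma$. It is real, and it tends to $0$ with $\Ma$. For this solution $\nabla\phi-\jj=\rho\nabla\phi$, so \eqref{euler} and the slip condition hold. In particular the first condition in \eqref{fb} holds, and \eqref{bern} gives $|\nabla\phi|=1$ on $\Gamma$. The inequalities $\nabla\phi\cdot\nu>0$ and $v_{in}>0$ persist by continuity. Since $\nabla\phi$ stays bounded as $\Ma\to0$, the flow is uniformly subsonic.
\end{proof}

\section{The proof of the main results}

{\bf Proof of Theorem \ref{T1}.} Existence is Proposition \ref{outerfix}. Statements (1) and (2) follow from the bound $\|\D\vp\|_\alpha+\|h-h_*\|_{\mathcal H}\le C\e^{1/4}$, together with \eqref{Th} and \eqref{hstar}. Statement (4) is Proposition \ref{unique}, and the upstream formula in (3) is \eqref{flux}.

For $|\operatorname{Im}t|\le\sigma_0/2$, \eqref{qG} and Cauchy's inequality give $|q|+|\p_t(q\cdot e^\perp)|\le C\e^{5/4}r^{-2}$. So \eqref{h2} yields
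\[
Jh=\e A_\e(t)+O(1/r),
\]
with $A_\e=A+O(\e^{1/4})$ analytic. Since $J=|x|+O(1)$ and $t=\arg x+O(1/|x|)$, the downstream formulas follow. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} {\bf Step 1. The constructed solutions are regular.} Over compact subsets of $G$, the function $\phi-\phi_0$ is harmonic, satisfies the Neumann condition on $z=0$ and $z=\e$, and is $O(\e^{1/4})$. By reflection its gradient is $O(\e^{1/4})$ too. For $s\ge-s_0/4$ the same bound on the gradient follows from \eqref{phiest}. So we may take $V=\nabla\phi_0$. The energy bound follows from these estimates, \eqref{uenergy} and Proposition \ref{kutta}(2).

{\bf Step 2. Necessity.} Take a regular sequence, and normalize $\phi$ to have mean zero on $\omega\times(0,1)$. Let $\bar\phi$ be the mean of $\phi$ over $0<z<\e$. The energy bound and the trace inequality used in Lemma \ref{bore} give
\[
\|\nabla\bar\phi\|_{L^2(G)}\le C,\qquad\|\bar\phi\|_{L^1(\p\omega)}\le C\e^{-1}\e^{3/4}\e^{1/2}\to0 .
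\]
Moreover $\bar\phi$ is harmonic in $G$ where $\dist(x,\omega)>\e$. So $\bar\phi$ converges weakly in $H^1(G)$ to a harmonic function $\phi_0$ with zero trace on $\p\omega$, and $\nabla\phi_0=V$. The condition on $\Gamma$ gives $|V|=1$ on $\R^2\setminus D$. Hence $\phi_0$ solves \eqref{limit}.

Outside $D$, the field $V$ is a locally uniform limit of the gradients $\nabla_x\phi(x,0)$, so it is locally the gradient of a $1$-Lipschitz function. That function increases at unit rate along any integral curve of $V$. Such a curve is therefore straight, and $V$ is constant on it. An integral curve that starts on $\p D$ cannot return to $\p D$, because $V\cdot\nu>0$ there. So $V$ is constant on each ray $x+sV(x)$, with $x\in\p D$ and $s\ge0$.

If $d\theta/dl<0$ at some point of $\p D$, then two nearby rays with different directions meet, at a distance close to $-(V\cdot\nu)/(d\theta/dl)>0$. This is impossible. By \eqref{CR}, $\p_\nu|\nabla\phi_0|\le0$, which proves (1).

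{\bf Step 3. Thin walls.} Let $\xi$ be the signed distance to $\p D$, so that $G=\{-\ell<\xi<0\}$. Extend the curvature $\kappa$ constantly along normals. We seek a solution of \eqref{limit} in the form
\[
\phi_0=\ell+\xi+\tfrac12\kappa(\ell^2-\xi^2)+u .
\]
Since $\Delta\xi=\kappa/(1+\kappa\xi)$, the Laplacian of the explicit part is $O(\ell)$ and has a bounded gradient. The function $u$ must cancel this Laplacian, vanish on $\xi=-\ell$, and satisfy
\[
\p_\nu u=\sqrt{1-(\ell^2\kappa'/2+\p_lu)^2}-1\quad\text{on }\xi=0 .
\]
Measure H\"older norms with $\ell$ as the unit of length. The barriers $\ell^2-\xi^2$ and $\ell+\xi+C(\ell^2-\xi^2)$, together with Schauder estimates, give
\[
|u|_{2,\alpha}\le C\big(\ell^2|\Delta u|_{0,\alpha}+\ell|\p_\nu u|_{1,\alpha}\big)
\]
for functions vanishing on $\xi=-\ell$, with $C$ independent of $\ell$. For small $\ell$, the contraction principle gives a solution with $|u|_{2,\alpha}\le C\ell^3$. Thus $|\nabla u|\le C\ell^2$ and $|\nabla^2u|\le C\ell$. It follows that $\nabla\phi_0=\nu+O(\ell)$ in $C^1(\p D)$, and by \eqref{CR},
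\[
-\p_\nu|\nabla\phi_0|=d\theta/dl=\kappa+O(\ell).
\]
If $\kappa>0$, then \eqref{H} holds for small $\ell$, and $A=(e\cdot\nu)/(d\theta/dl)=1/\kappa+O(\ell)$. If $\kappa<0$ somewhere, then for small $\ell$ the unique solution of \eqref{limit} violates the necessary condition in (1). This proves (2). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} This is Proposition \ref{gas}. \qed

\begin{thebibliography}{99}
\small
\bibitem{ACF1} H. W. Alt, L. A. Caffarelli, A. Friedman, Asymmetric jet flows, Comm. Pure Appl. Math. 35 (1982), 29--68.
\bibitem{ACF2} H. W. Alt, L. A. Caffarelli, A. Friedman, Axially symmetric jet flows, Arch. Rational Mech. Anal. 81 (1983), 97--149.
\bibitem{ACF3} H. W. Alt, L. A. Caffarelli, A. Friedman, Compressible flows of jets and cavities, J. Differential Equations 56 (1985), 82--141.
\bibitem{Anc} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, J. London Math. Soc. 34 (1986), 274--290.
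\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{AN} D. E. Apushkinskaya, A. I. Nazarov, The normal derivative lemma and surrounding issues, Russian Math. Surveys 77 (2022), 189--249.
\bibitem{BZ} G. Birkhoff, E. H. Zarantonello, Jets, Wakes, and Cavities, Academic Press, 1957.
\bibitem{CD} J. Cheng, L. Du, Hydrodynamic jet incident on an uneven wall, Math. Models Methods Appl. Sci. 28 (2018), doi:10.1142/S0218202518500203.
\bibitem{CDW} J. Cheng, L. Du, Y. Wang, Two-dimensional impinging jets in hydrodynamic rotational flows, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1355--1386.
\bibitem{CDX} J. Cheng, L. Du, Z. Xin, Incompressible impinging jet flow with gravity, arXiv:1808.01494.
\bibitem{CDZ} J. Cheng, L. Du, Q. Zhang, Existence and uniqueness of axially symmetric compressible subsonic jet impinging on an infinite wall, Interfaces Free Bound. 23 (2021), 1--58.
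\bibitem{CG} J. Cheng, Z. Gu, Complete uniqueness for two-dimensional asymmetric incompressible jet flows, arXiv:2611.09070.
\bibitem{Fr} A. Friedman, Mathematics in Industrial Problems, Part 2, Springer, 1989.
\bibitem{Ga} P. R. Garabedian, The mathematical theory of three-dimensional cavities and jets, Bull. Amer. Math. Soc. 62 (1956), 219--235.
\bibitem{Gi} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{IP} G. Iooss, P. I. Plotnikov, Small divisor problem in the theory of three-dimensional water gravity waves, Mem. Amer. Math. Soc. 200 (2009), no. 940.
\bibitem{KN} T. Kano, T. Nishida, Sur les ondes de surface de l'eau avec une justification math\'ematique des \'equations des ondes en eau peu profonde, J. Math. Kyoto Univ. 19 (1979), 335--370.
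\bibitem{Li} Y. Li, The jet problem for three-dimensional axially symmetric full compressible subsonic flows with nonzero vorticity, arXiv:2405.06213.
\bibitem{LLWX} Y. Li, S. Lin, G. S. Weiss, C. Xie, Complete rigidity at infinity and existence of the Levinson cavity, arXiv:2608.18913.
\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geometry 6 (1972), 561--576.
\bibitem{Po} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.
\bibitem{Ta} G. I. Taylor, Formation of thin flat sheets of water, Proc. Roy. Soc. London Ser. A 259 (1960), 1--17.
\bibitem{Tu} E. O. Tuck, Nonlinear extreme ground effect on thin wings of arbitrary aspect ratio, J. Fluid Mech. 136 (1983), 73--84.
\end{thebibliography}

\end{document}
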